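\documentclass{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Totally Skew Embeddings of $\R^n$ Below Dimension $3n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\geq 2$ we construct a totally skew embedding of $\R^n$ in dimension $3n+1-\alpha(\lfloor n/2\rfloor)$, where $\alpha$ counts the ones in a binary expansion. This improves Norfolk's bound of $3n$ unless $n$ or $n-1$ is a power of 2, and in those cases his local condition cannot give less. It follows that the least possible dimension is $3n-\Theta(\log n)$ for almost all $n$. The embeddings come from new symmetric nonsingular bilinear maps, which answer a question of Ghomi and Tabachnikov.
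\end{abstract}

\section{Introduction}
Two lines in $\R^N$ are skew when no plane contains both. A smooth embedding $f:M\to\R^N$ is totally skew if any two lines tangent to $f(M)$ at different points are skew. When $\dim M=n$, this says that for $p\neq q$ the images of $Df_p$ and $Df_q$, together with the vector $f(q)-f(p)$, span a space of dimension $2n+1$. The least $N$ for which such an embedding exists is written $N(M)$.

This invariant was introduced by Ghomi and Tabachnikov \cite{Ghomi}. The basic case is $M=\R^n$, since $N(\R^n)\leq N(M)$ for every $n$-manifold. They proved that $N(\R^n)\leq 3n+2$, and they used the non-immersion theorem of Davis \cite{Davis} to obtain a lower bound of the form $3n-O(\log n)$. Further obstructions appear in \cite{Baralic}. Norfolk \cite{Norfolk} then found a third-order condition under which a map is totally skew near a point, and deduced that
$$N(\R^n)\leq 3n,$$
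with equality when $n$ is a power of 2. To our knowledge this has remained the best upper bound, and no $n$ was known for which the inequality is strict.

Both upper bounds rest on symmetric bilinear maps $B$ that are nonsingular, meaning that $B(x,y)\neq0$ for all nonzero $x$ and $y$. The standard examples go back to Hopf \cite{Hopf}. Multiplying real polynomials gives a map $\R^{n+1}\times\R^{n+1}\to\R^{2n+1}$, and for odd $n$ complex polynomials lower the target to $\R^{2n}$. Ghomi and Tabachnikov asked whether the target dimension can ever be smaller than $2n$ (see Section 3.3 of \cite{Ghomi}). Without symmetry it can: Milgram \cite{Milgram} saved roughly $\alpha(n)$ dimensions, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. But $B$ has to serve as a second derivative, so symmetry cannot be given up.

\subsection{Summary of Results}
Our main result, Corollary \ref{main}, is the bound
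$$N(\R^n)\leq 3n+1-\alpha(\lfloor n/2\rfloor)\qquad\text{for all } n\geq2.$$
The right side never exceeds $3n$, and it is smaller unless $n$ or $n-1$ is a power of 2. For example,
$$N(\R^6)\leq 17 \hspace{2em} N(\R^7)\leq 20 \hspace{2em} N(\R^{14})\leq 40.$$
The saving is unbounded, and for almost all $n$ it has the same logarithmic order as the largest saving allowed by \cite{Ghomi}.

Most of the work is in Section 2, where we show that Milgram's saving is compatible with symmetry. In Section 3 we turn the resulting bilinear maps into cubic polynomials satisfying Norfolk's condition. Section 4 gives symmetric nonsingular maps $\R^{n+1}\times\R^{n+1}\to\R^{2n+2-\alpha(n)}$, which answer the question above and improve the known bounds for spheres. It also shows that the exceptional values of $n$ are exactly those for which Norfolk's condition cannot hold in dimension less than $3n$.

\section{The Bilinear Maps}
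We regard $\R^n$ as a hyperplane in $\R^{n+1}$ and set
$$\mu(n)=2n+1-\alpha(\lfloor n/2\rfloor).$$

\begin{theorem}
\label{bil}
For every $n\geq 2$ there is a nonsingular bilinear map
$$B:\R^n\times\R^{n+1}\to\R^{\mu(n)}$$
whose restriction to $\R^n\times\R^n$ is symmetric. For odd $n$, it can be chosen to be the restriction of a symmetric nonsingular bilinear map $\R^{n+1}\times\R^{n+1}\to\R^{\mu(n)}$.
\end{theorem}

We start from a symmetric map $H$ on quaternionic polynomials. Its target is small enough, but it is singular: $H(x,y)$ vanishes when $y$ is a real multiple of $xi$. We remove these zeros by a small perturbation. The quadratic map $u\mapsto uk\bar u$ tests whether a quaternion is zero using only three real numbers. On the other hand, each time the degree of $x$ drops by one, three more coordinates of $H(x,\cdot)$ vanish identically. Those coordinates can hold the test for the next coefficient of $x$, so only the top coefficient may require new coordinates.

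\begin{remark}
Lemma \ref{mil} below is a version of Milgram's construction \cite{Milgram}. We prove it because we need explicit formulas. Making his forms symmetric by inserting a factor of $i$ is Mukherjee's method for embedding complex projective spaces (\cite{Mukherjee}, see also \cite{HMW}). The use of three quadratic forms for every four variables is known from the study of the level of projective spaces \cite{Pfister}, and the shift by one degree is modeled on Section 3 of \cite{Norfolk}. The new step is the perturbation that combines these ideas.
\end{remark}

\subsection{Construction of the Maps}
Let $\HH$ denote the quaternions, with orthonormal basis $1,i,j,k$ and imaginary part $\im\HH=\spn(i,j,k)$. Spans, dimensions and bilinear maps are all real. Fix $d\geq0$, and let $P_d$ be the space of polynomials
$$x=x_0+x_1t+\dots+x_dt^d,\qquad x_l\in\HH,$$
in a real variable $t$, with norm $|x|^2=\sum|x_l|^2$. We put $P_{-1}=0$. Conjugation and $\im$ act on coefficients.

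\subsubsection{Milgram's Forms}
For $\nu\geq0$, sorting exponents modulo $2^\nu$ gives a unique expression
$$x(t)=\sum_{0\leq a<2^\nu}t^a\,x^{\nu,a}(t^{2^\nu}),$$
where each $x^{\nu,a}(s)$ has degree at most $d_\nu=\lfloor d/2^\nu\rfloor$. Define the real polynomial
$$h_\nu(x,y)(s)=\sum_{a}\big\langle x^{\nu,a}(s),\,y^{\nu,a}(-s)\big\rangle,$$
and let $\Lambda_\nu(x,y)$ be its odd part. This lies in the space $O_\nu=\spn(s,s^3,\dots,s^{2d_\nu-1})$, which has dimension $d_\nu$. Let $I$ be the space of polynomials in $t$ of degree at most $2d$ with coefficients in $\im\HH$, and put
$$W=I\oplus O_0\oplus O_1\oplus\cdots.$$
Since $\sum_{\nu\geq0}\lfloor d/2^\nu\rfloor=2d-\alpha(d)$, we have
\begin{equation}
\label{dim}
\dim W=8d+3-\alpha(d).
\end{equation}
Finally, define $\Lambda:P_d\times P_d\to W$ by
$$\Lambda(x,y)=\big(\im(x\bar y),\ \Lambda_0(x,y),\ \Lambda_1(x,y),\ \dots\big).$$

\begin{lemma}
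\label{mil}
The map $\Lambda$ is skew-symmetric and satisfies $\Lambda(xi,yi)=\Lambda(x,y)$. It vanishes exactly when $x$ and $y$ are linearly dependent over $\R$.
\end{lemma}

\begin{proof}
Skew-symmetry follows from $\overline{x\bar y}=y\bar x$ and $h_\nu(y,x)(s)=h_\nu(x,y)(-s)$. In particular $\Lambda$ vanishes on dependent pairs. Multiplying $x$ and $y$ on the right by $i$ changes neither $x\bar y$ nor any of the inner products.

Suppose $\Lambda(x,y)=0$ and $y\neq0$. Then $x\bar y$ is a real polynomial, and $\bar yy$ is a nonzero real polynomial. From $x(\bar yy)=(x\bar y)y$ we get $x=\rho y$ for a real rational function $\rho$.

We claim that for every $\nu$ there is a real rational function $\rho_\nu$ with $\rho(t)=\rho_\nu(t^{2^\nu})$. This is trivial for $\nu=0$. If it holds for $\nu$, then clearing the denominator of $\rho_\nu$ and sorting exponents gives
\begin{equation}
\label{rho}
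x^{\nu,a}=\rho_\nu\,y^{\nu,a}\quad\text{for all }a.
\end{equation}
Hence $h_\nu(x,y)=\rho_\nu\,h_\nu(y,y)$. The polynomial $h_\nu(y,y)$ is even. It is also nonzero: if $m$ is the largest degree of the $y^{\nu,a}$, then its coefficient of $s^{2m}$ is $(-1)^m$ times a positive sum of squares. Since $h_\nu(x,y)$ is even by hypothesis, $\rho_\nu$ is even. It is therefore a rational function of $s^2$, which proves the claim for $\nu+1$.

Once $2^\nu>d$, all the $x^{\nu,a}$ and $y^{\nu,a}$ are constants. Then (\ref{rho}) shows that $\rho$ is constant.
\end{proof}

Now set
$$H(x,y)=\Lambda(xi,y).$$
This map is symmetric, because $\Lambda(yi,x)=\Lambda(-y,xi)=\Lambda(xi,y)$. Its component in $I$ is $\im(xi\bar y)$. For $x\neq0$ the kernel of $H(x,\cdot)$ is the line $\R xi$. Fix a norm on $W$. By compactness there is a $c>0$ such that
\begin{equation}
\label{low}
|H(x,v)|\geq c|v|\qquad\text{whenever }|x|=1\text{ and }v\perp xi.
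\end{equation}

\subsubsection{Perturbation of $H$}
Define $\kappa:\HH\times\HH\to\im\HH$ by $\kappa(a,b)=\im(aj\bar b)$. It is symmetric, since $\overline{aj\bar b}=-bj\bar a$. It also satisfies
$$\kappa(a,ai)=ak\bar a,\qquad |ak\bar a|=|a|^2.$$
Given linear maps $L_0,\dots,L_{d-1}:\im\HH\to W$ and $\eps>0$, we form the symmetric bilinear map
$$H_\eps(x,y)=H(x,y)+\sum_{p=0}^{d-1}\eps^{d-p}L_p\big(\kappa(x_p,y_p)\big).$$
The next lemma describes the zeros of $H_\eps$ in the limit of small $\eps$. We suppress the index of the sequence.

\begin{lemma}
\label{lim}
Consider a sequence of triples $(\eps,x,y)$ with $\eps\to0^+$, where $x,y\in P_d$ are unit vectors and $H_\eps(x,y)=0$. Along a subsequence, $x\to\xi$ and $y\to\pm\xi i$ for some unit vector $\xi$. If $\xi_d=0$, then there are an index $0\leq l<d$, a polynomial $w\in P_d$, and quaternions $u_0,\dots,u_{d-1}$ with
\begin{equation}
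\label{limit}
H(\xi,w)+\sum_{p=0}^{d-1}L_p(u_pk\bar u_p)=0
\end{equation}
and the following properties:
\begin{enumerate}[a)]
\item $\deg\xi\leq l$, $|u_l|=1$, and $\xi_l=|\xi_l|\,u_l$.
\item If $\xi_l\neq0$, then $u_p=0$ for all $p<l$.
\item Any subspace containing every $xi$ and every $y$ of the sequence contains $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence on which $x$ and $y$ converge. Their limits form a zero of $H$, which gives the first claim. Far enough along the sequence, $y$ is a nonzero multiple of $xi+v$ for some $v\perp xi$. Expanding $H_\eps(x,xi+v)=0$ yields
\begin{equation}
\label{exp}
H(x,v)+\sum_{p=0}^{d-1}\eps^{d-p}L_p(x_pk\bar x_p)=O(\eps|v|).
\end{equation}

Assume $\xi_d=0$. Since $|\xi|=1$, we have $d\geq1$, and the quantity
$$Q=\max_{0\leq p<d}\ \eps^{d-p}|x_p|^2$$
is eventually positive. The sum in (\ref{exp}) is $O(Q)$. So (\ref{low}) gives $c|v|\leq O(Q)+O(\eps|v|)$, and hence $|v|=O(Q)$. After passing to another subsequence, the maximum is always attained at the same index $l$, and the limits
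$$w=\lim\frac vQ,\qquad u_p=\lim\sqrt{\frac{\eps^{d-p}}{Q}}\;x_p$$
exist. Dividing (\ref{exp}) by $Q$ and taking the limit gives (\ref{limit}).

For $l<p<d$ we have $\eps^{d-p}|x_p|^2\leq Q\leq\eps^{d-l}$. Thus $|x_p|^2\leq\eps^{p-l}$ and $\xi_p=0$. Also $u_l=\lim x_l/|x_l|$, and this proves a). If $\xi_l\neq0$ and $p<l$, then
$$|u_p|^2=\lim\eps^{l-p}\frac{|x_p|^2}{|x_l|^2}=0,$$
which is b). Property c) holds because $v\in\spn(xi,y)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{bil}}
\begin{proof}
Write $n=4d+r$ with $0\leq r\leq3$. Then $\alpha(\lfloor n/2\rfloor)=\alpha(d)+\lfloor r/2\rfloor$. By (\ref{dim}),
$$\mu(n)-\dim W=-2,\ 0,\ 1,\ 3\qquad\text{for }r=0,\ 1,\ 2,\ 3\text{ respectively.}$$

\emph{The cases $r=1,2,3$.} Choose subspaces $U\subseteq U'\subseteq\HH$ and a bilinear map $G:U\times U'\to\R^g$ as follows.
$$
\begin{array}{c|c|c|c|c}
r & U & U' & G(a,b) & g\\ \hline
1 & \spn(1,j) & \spn(1,j) & 0 & 0\\
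2 & \spn(1,j) & \spn(1,i,j) & \langle a,1\rangle\langle b,i\rangle & 1\\
3 & \HH & \HH & \kappa(a,b) & 3
\end{array}
$$
In each row $G$ is symmetric on $U\times U$ (for $r=2$ it vanishes there). Moreover,
\begin{equation}
\label{top}
a\in U,\quad ai\in U',\quad G(a,ai)=0\quad\implies\quad a=0.
\end{equation}
For $r=1,2$ this follows from $(\beta+\gamma j)i=\beta i-\gamma k$ for real $\beta,\gamma$. For $r=3$ it follows from $|\kappa(a,ai)|=|a|^2$.

Let $V=P_{d-1}\oplus Ut^d$ and $V'=P_{d-1}\oplus U't^d$. Take
$$L_p(z)=z\,t^{d+p+1}\in I\qquad(0\leq p<d),$$
and define
$$B_\eps:V\times V'\to W\oplus\R^g,\qquad B_\eps(x,y)=\big(H_\eps(x,y),\ G(x_d,y_d)\big).$$
The target has dimension $\mu(n)$, and $B_\eps$ is symmetric on $V\times V$. We have $\dim V'=n+1$. For odd $r$ we have $V=V'$, and for $r=2$ the space $V$ is a hyperplane in $V'$. It remains to find an $\eps$ for which $B_\eps$ is nonsingular.

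If there is none, Lemma \ref{lim} applies to a sequence of zeros. The limit satisfies $\xi\in V$, $\xi i\in V'$, and $G(\xi_d,\xi_di)=0$. So $\xi_d=0$ by (\ref{top}), and (\ref{limit}) holds. By a), the polynomial $\im(\xi i\bar w)$ has degree at most $d+l$. The coefficient of $t^{d+l+1}$ in (\ref{limit}) therefore reads $u_lk\bar u_l=0$, which contradicts $|u_l|=1$.

\emph{The case $r=0$.} Here $d\geq1$. Let
$$V=P_{d-1},\qquad V'=P_{d-1}\oplus\R\,it^d,$$
which have dimensions $n$ and $n+1$. The space $W$ has a basis consisting of the elements $it^m$, $jt^m$, $kt^m$ of $I$ and the monomials of each $O_\nu$. Coordinates below refer to this basis. Put
$$\omega_p=jt^{d+p+1}\in I\quad\text{for }0\leq p\leq d-2,\qquad\omega_{d-1}=s^{2d-1}\in O_0,$$
and define
$$L_p(z_1i+z_2j+z_3k)=z_1\,\omega_p+z_2\,kt^{d+p}+z_3\,it^{d+p+1}.$$
The $3d$ basis vectors used by $L_0,\dots,L_{d-1}$ are distinct. They do not include $jt^{2d}$ or $kt^{2d}$, and $\im(xi\bar y)$ has degree less than $2d$ on $V\times V'$. So $H_\eps$ maps $V\times V'$ into a subspace of dimension $\dim W-2=\mu(n)$. Again it remains to find an $\eps$ for which this restriction is nonsingular.

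Suppose there is none, and apply Lemma \ref{lim}. We have $\xi_d=0$ because $\xi\in V$. Since $Vi\subseteq V'$, property c) gives $w_d=\lambda i$ for some real $\lambda$. By a),
\begin{equation}
\label{lead}
\im(\xi i\bar w)=\lambda\,(\im\xi_l)\,t^{d+l}+\text{terms of lower degree}.
\end{equation}
The $\omega_l$-coordinate of $H(\xi,w)$ is thus zero if $l\leq d-2$. If $l=d-1$, it is the coefficient of $s^{2d-1}$ in $\langle\xi(s)i,w(-s)\rangle$, which is $(-1)^d\lambda\re\xi_l$.

First suppose $\lambda\xi_l=0$. Then $H(\xi,w)$ has zero coordinates along all three basis vectors used by $L_l$. So (\ref{limit}) gives $u_lk\bar u_l=0$, which contradicts $|u_l|=1$.

Now suppose $\lambda\xi_l\neq0$. The basis vectors $it^{d+l}$ and $jt^{d+l}$ are not used by any $L_p$ with $p\geq l$, and $u_p=0$ for $p<l$ by b). By (\ref{lead}), these two coordinates of (\ref{limit}) say that $\xi_l\in\spn(1,k)$. Then $u_l=\xi_l/|\xi_l|$ commutes with $k$, so $u_lk\bar u_l=k$. The left side of (\ref{limit}) now has coordinate $1$ along $it^{d+l+1}$, which is again a contradiction.
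\end{proof}

\section{Construction of the Embeddings}
We now pass from bilinear maps to embeddings. Following \cite{Norfolk}, a smooth map $f:\R^n\to\R^N$ satisfies the \emph{local condition} at $a$ if, for every nonzero $u\in\R^n$, the linear map
\begin{equation}
\label{lc}
(v_1,v_2,\lambda)\mapsto Df_a(v_1)+D^2f_a(u,v_2)+\lambda D^3f_a(u,u,u)
\end{equation}
is injective on $\R^n\oplus\R^n\oplus\R$. Theorem 2.1 of \cite{Norfolk} states that $f$ then restricts to a totally skew embedding of a neighborhood of $a$.

\begin{remark}
Our construction needs this only for cubic polynomials, where Norfolk's argument is especially short. For $p\neq q$, put $u=q-p$ and $m=(p+q)/2$. Then
\begin{align*}
Df_q&=Df_p+D^2f_m(u,\cdot),\\
f(q)-f(p)&=\tfrac12(Df_p+Df_q)(u)-\tfrac1{12}D^3f_m(u,u,u).
\end{align*}
With $\hat u=u/|u|$, the span of $f(q)-f(p)$ and the images of $Df_p$ and $Df_q$ is therefore the image of
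$$(v_1,v_2,\lambda)\mapsto Df_p(v_1)+D^2f_m(\hat u,v_2)+\lambda D^3f_m(\hat u,\hat u,\hat u).$$
By the local condition and compactness of the unit sphere, this map is injective when $p$ and $q$ are near $a$.
\end{remark}

Let $B$ be the map of Theorem \ref{bil}, and let $e\in\R^{n+1}$ be a vector outside $\R^n$.

\begin{theorem}
\label{emb}
The local condition holds at the origin for the cubic map $f:\R^n\to\R^n\times\R^{\mu(n)}$ given by
$$f(x)=\left(x,\ \frac12B(x,x)+\frac16|x|^2B(x,e)\right).$$
\end{theorem}

\begin{proof}
Since $B$ is symmetric on $\R^n\times\R^n$, we have
\begin{align*}
Df_0(v_1)&=(v_1,0)\\
D^2f_0(u,v_2)&=(0,B(u,v_2))\\
D^3f_0(u,u,u)&=(0,|u|^2B(u,e)).
\end{align*}
So (\ref{lc}) sends $(v_1,v_2,\lambda)$ to
$$\big(v_1,\ B(u,\,v_2+\lambda|u|^2e)\big).$$
If this vanishes and $u\neq0$, then $v_1=0$, and nonsingularity gives $v_2+\lambda|u|^2e=0$. As $e\notin\R^n$, both $v_2$ and $\lambda$ are zero.
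\end{proof}

A small ball about the origin is diffeomorphic to $\R^n$, so we obtain the main result.

\begin{corollary}
\label{main}
$N(\R^n)\leq 3n+1-\alpha(\lfloor n/2\rfloor)$ for all $n\geq2$.
\end{corollary}

For most $n$, this determines the order of the second term of $N(\R^n)$.

\begin{corollary}
For $n\geq3$,
$$\alpha(n)-2\ \leq\ 3n-N(\R^n)\ \leq\ 6\log_2n.$$
In particular, $N(\R^n)=3n-\Theta(\log n)$ on a set of integers of density one.
\end{corollary}

\begin{proof}
The first inequality follows from Corollary \ref{main}. The second comes from Corollary 1.8 of \cite{Ghomi}, which states that
$$N(\R^{2m+1})\geq 2\big(3m-2b-\alpha(m-b)\big)+3,$$
where $b\geq0$ is least with $\alpha(m-b)\leq b+1$. Take $m=\lfloor(n-1)/2\rfloor$. Both $b+1$ and $\alpha(m-b)$ are at most $\log_2(m+1)$, so
$$N(\R^n)\geq N(\R^{2m+1})\geq 6m+7-6\log_2n\geq3n-6\log_2n.$$
Finally, the law of large numbers for binary digits shows that $\alpha(n)\geq\frac13\log_2n$ on a set of density one.
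\end{proof}

\section{Consequences and Limits of the Construction}
We first record what Theorem \ref{bil} gives for related problems. We then turn to the dimensions in which Corollary \ref{main} does not improve on $3n$.

\subsection{Symmetric Maps and Spheres}
\begin{theorem}
\label{sym}
For every $n\geq2$ there is a symmetric nonsingular bilinear map
$$\R^{n+1}\times\R^{n+1}\to\R^{2n+2-\alpha(n)}.$$
\end{theorem}

\begin{proof}
For odd $n$ we have $\mu(n)=2n+2-\alpha(n)$, so this is part of Theorem \ref{bil}. For even $n$ the stated dimension is $\mu(n)+1$. With $B$ and $e$ as above, $x,y\in\R^n$ and $a,b\in\R$, define
$$\widetilde B(x+ae,\,y+be)=\big(B(x,y)+bB(x,e)+aB(y,e),\ ab\big).$$
This map is symmetric. At a zero we have $ab=0$, and by symmetry we may assume $a=0$. The first component is then $B(x,y+be)$, so one of the two arguments vanishes.
\end{proof}

The target has dimension less than $2n$ whenever $\alpha(n)\geq3$, which answers the question of Ghomi and Tabachnikov. The first such example is a map $\R^8\times\R^8\to\R^{13}$.

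By Theorem 1.2 of \cite{Ghomi}, if $B$ is symmetric and nonsingular on $\R^{n+1}$, then $x\mapsto(x,B(x,x))$ is a totally skew embedding of $S^n$. This was used there to prove $N(S^n)\leq3n+2$, and $N(S^n)\leq3n+1$ for odd $n$. The following bound is smaller whenever neither $n$ nor $n-1$ is a power of 2.

\begin{corollary}
$N(S^n)\leq3n+3-\alpha(n)$ for all $n\geq2$.
\end{corollary}

\begin{remark}
Theorem \ref{sym} has two further consequences for $n\geq3$. Harrison \cite{Harrison} showed that the graph of $x\mapsto B(x,x)$ is totally nonparallel when $B$ is symmetric and nonsingular, so $\R^n$ has a totally nonparallel immersion in dimension $3n-\alpha(n-1)$. Also $B(x,x)-B(y,y)=B(x-y,x+y)$, so there are $2n-\alpha(n-1)$ quadratic forms that determine every vector of $\R^n$ up to sign. This is the real generalized phase retrieval problem of \cite{Wang}, where $2n-O(\log n)$ forms are shown to be necessary.

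The theorem also yields an embedding of $\R P^n$ in dimension $2n+1-\alpha(n)$. Embeddings in dimension $2n-\alpha(n)+O(1)$ have long been known by topological methods \cite{MM, Steer}. What we add is that they can be obtained by normalizing a quadratic map.
\end{remark}

\subsection{The Exceptional Dimensions}
\begin{theorem}
\label{exc}
Let $n\geq2$. The local condition can be satisfied at a point by a map $\R^n\to\R^N$ with $N<3n$ if and only if neither $n$ nor $n-1$ is a power of 2.
\end{theorem}

\begin{proof}
If neither is a power of 2, then $\alpha(\lfloor n/2\rfloor)\geq2$ and Theorem \ref{emb} provides the map. If $n$ is a power of 2, then $N(\R^n)\geq3n$ by Corollary 1.6 of \cite{Ghomi}, so Norfolk's theorem excludes such a map.

Now let $q=n-1\geq2$ be a power of 2, and suppose $f:\R^n\to\R^N$ satisfies the local condition at $a$ with $N<3n$. Enlarging the target, we may assume $N=3n-1$. The quotient of $\R^N$ by the image of $Df_a$ is then $\R^{2q+1}$. Let $B$ and $C$ be the projections of $D^2f_a$ and $D^3f_a$ to this quotient. The local condition implies that
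\begin{equation}
\label{hom}
(1-\tau)B(x,y)+\tau C(x,x,x)\neq0\qquad\text{for }x,y\in S^q\text{ and }0\leq\tau\leq1.
\end{equation}
In particular the symmetric map $B$ is nonsingular, and it defines
$$\phi_B=B/|B|:S^q\times S^q\to S^{2q}.$$
By (\ref{hom}), $\phi_B$ is homotopic to a map that depends only on $x$, so its degree is zero. In the Appendix we show that this degree must be congruent to 4 modulo 8, a contradiction.
\end{proof}

Theorem \ref{exc} concerns the local condition only. When $n-1\geq2$ is a power of 2, it does not rule out a totally skew embedding below dimension $3n$ that fails the condition at every point. We do not know whether one exists, even for $n=3$.

\section{Appendix}
Let $q\geq2$ be a power of 2, and let $B:\R^{q+1}\times\R^{q+1}\to\R^{2q+1}$ be symmetric and nonsingular. To complete the proof of Theorem \ref{exc}, we show that
$$\deg\phi_B\equiv4\pmod 8.$$
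This is a counterpart, for bilinear maps, of the congruence of Whitney and Mahowald for normal Euler numbers \cite{Mahowald}. We give a direct proof.

Let $\Gamma$ be the group of order 8 acting on $S^q\times S^q$ generated by
$$\sigma(x,y)=(y,x),\qquad\theta(x,y)=(-x,y).$$
It acts freely off the set $\Delta=\{x=\pm y\}$. Since $q$ is even, $\sigma$ preserves orientation, and it fixes the value of every symmetric bilinear map. The map $\theta$ reverses orientation and negates that value, and negation also reverses the orientation of $\R^{2q+1}$.

First we show that the degree modulo 8 does not depend on $B$. Let $B'$ be a second symmetric nonsingular map. For a symmetric bilinear map $A$ with the same target, consider
$$F_A=(1-\tau)B+\tau B'+\tau(1-\tau)A\ :\ S^q\times S^q\times[0,1]\to\R^{2q+1}.$$
It has no zeros at $\tau=0$ or $\tau=1$. For unit vectors $x$ and $y$, the evaluation $A\mapsto A(x,y)$ is surjective. By parametric transversality, we may choose $A$ so that $0$ is a regular value of both $F_A$ and its restriction to $\Delta\times[0,1]$. The latter space has dimension $q+1<2q+1$, so it contains no zeros. The finitely many zeros of $F_A$ thus fall into $\Gamma$-orbits of size 8. By the previous paragraph, all zeros in an orbit have the same sign. Their signed count is $\pm(\deg\phi_{B'}-\deg\phi_B)$, so this difference is divisible by 8.

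Now let $B'$ be multiplication of real polynomials of degree at most $q$. Let $R$ be a product of $q$ distinct monic irreducible real quadratics. A preimage of $R/|R|$ under $\phi_{B'}$ is obtained by giving half of the factors to $x$ and the rest to $y$, normalizing, and choosing a common sign. There are therefore $2\binom{q}{q/2}$ preimages. At each of them $x$ and $y$ are coprime of degree $q$, so $(\dot x,\dot y)\mapsto\dot xy+x\dot y$ maps onto the polynomials of degree at most $2q$. Hence $R/|R|$ is a regular value.

The subgroup of order 4 generated by $\sigma$ and $(x,y)\mapsto(-x,-y)$ permutes these preimages freely and preserves their signs. The number of orbits is $\frac12\binom{q}{q/2}$, which is odd because $q$ is a power of 2. So $\deg\phi_{B'}$ is 4 times an odd number, and the congruence follows.

\end{document}
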